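# Smoothings of Fano threefolds with canonical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Fano threefold with Gorenstein canonical singularities is smoothable if and only if the formal neighborhood of its singular locus is smoothable. The singularities need not be isolated or local complete intersections, the deformations may be obstructed, and $H^2(T_Y)$ need not vanish. This extends the smoothing theorems of Friedman, Namikawa and Friedman–Laza to all Gorenstein canonical singularities. In higher dimensions, we show that a Gorenstein canonical Fano variety with isolated smoothable singularities and free anticanonical system deforms to one with terminal singularities.

## Introduction

In this paper, a *Fano variety* is a projective variety $Y$ with Gorenstein canonical singularities such that $\omega_Y^{-1}$ is ample. In dimension two, $H^2(Y;T_Y)=0$, so local smoothings always come from global ones. This goes back to Burns–Wahl [BW], and Hacking–Prokhorov [HP] extended it to log canonical surfaces.

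In dimension three, the same vanishing holds for ordinary double points [F], [N], but Namikawa showed that it fails already for terminal singularities. He nevertheless proved that terminal Fano threefolds are smoothable [N]. Friedman and Laza generalized this as follows.

**Theorem 0.1** (Friedman–Laza [FL]). *A Fano threefold with isolated hypersurface singularities is smoothable.*

Tenie [Ten] extended this to isolated local complete intersections. For other isolated singularities there is the following result.

**Theorem 0.2** (Imagi [Im]). *Let $Y$ be a Fano threefold with isolated singularities. If every irreducible component of the deformation space of every singular point is a smoothing component, then $Y$ is smoothable.*

Canonical threefolds are usually singular along curves, and then no criterion at individual points can suffice. Indeed, Petracci [P] found non-smoothable Fano threefolds with only compound Du Val (cDV) singularities. In his examples, a neighborhood of a singular curve already has no smoothing.

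In the positive direction, Tziolas [Tz] studied deformations of the completion along the singular locus. He obtained global smoothing criteria for complete intersection singularities assuming, among other things, that $H^2(Y;T_Y)=0$. Smoothings of toric threefolds with non-isolated singularities are constructed in [CHP] and [DLT].

Our main result says that every obstruction to smoothing a Fano threefold is visible near the singular locus.

**Theorem 0.3.** *Let $Y$ be a complex Fano threefold with Gorenstein canonical singularities, and let $X$ be its formal completion along the singular locus $\Sigma$. Then $Y$ is smoothable if and only if $X$ is smoothable in the sense of Definition 1.1.*

**Corollary 0.4.** *A Fano threefold $Y$ is smoothable in each of the following cases.*

1. *Some open neighborhood of $\Sigma$ has a complex analytic smoothing.*
2. *Each connected component of $X$ is isomorphic to the completion of some smoothable projective threefold, of any Kodaira dimension, along a connected component of its singular locus.*
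3. *The singularities of $Y$ are isolated, and each has at least one smoothing.*

The method also applies in higher dimensions.

**Theorem 0.5.** *Let $Y$ be a Fano variety of dimension $n\ge3$ with isolated smoothable singularities, such that $|-K_Y|$ is base point free. Then $Y$ deforms to a Fano variety with terminal singularities.*

A given smoothing of $X$ need not extend to $Y$, so the proof is indirect. Following [FL], we work modulo the subspace $D_Y\subseteq\mathbb T^1_Y$ of first order deformations coming from $\Omega^{n-1}_{\widehat Y}(\log E)(-E)$ on a resolution. There are three steps.

1. From a smoothing of $X$, a count of equations produces a family of deformations of $Y$ of dimension at least $\dim D_Y$. Its generic member is again smoothable near its singular locus.
2. We pass to a most general such member. Its equisingular deformations lie in $D_Y$, so the count must be an equality. The comparison with an equisingular stratum goes back to Namikawa–Steenbrink [NS].
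3. Equality implies that the Kodaira–Spencer class of the local smoothing respects a crepant valuation. This is impossible, because a smoothing destroys that valuation.

For singular curves, step 3 uses an induction modeled on the $T^1$-lifting argument of Kawamata and Ran.

### Summary and Outlook

Theorem 0.3 reduces the smoothing problem for Fano threefolds to a problem on the formal neighborhood of finitely many curves and points. It does not say which such neighborhoods are smoothable.

Step 3 uses sections of $-K_Y$. For this reason we do not obtain the analogous statement for non-Gorenstein log terminal Fano threefolds. Nor do we treat Calabi–Yau threefolds, where Friedman's topological relations must also be imposed.

### Structure of the paper

Section 1 contains vanishing theorems for formal smoothings and two lemmas of local algebra. Section 2 carries out steps 1 and 2, and Section 3 carries out step 3. The main theorems are deduced in Section 4.

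### Notations and Conventions

We work over an algebraically closed field $k\supseteq\mathbb C$. Throughout, $Y$ is a Fano variety of dimension $n\ge 3$ with singular locus $\Sigma$, and $X$ is its completion along $\Sigma$. We assume that $n=3$ or that $\Sigma$ is finite. In particular, sheaves on $\Sigma$ have no cohomology in degrees $\ge2$.

We write $A$ for the inverse of the dualizing sheaf, or of the relative dualizing sheaf, and for its pullbacks.

## 1. Preliminaries

### 1.1. Deformations of the formal neighborhood

Let $R$ be a complete noetherian local $k$-algebra with residue field $k$. A *deformation* of $X$ over $R$ is a noetherian formal scheme, flat over $R$, whose closed fiber is $X$. Its *Jacobian ideal* $\mathcal J$ is the $n$-th Fitting ideal of the sheaf of continuous relative differentials.

**Definition 1.1.** A *smoothing* of $X$ is a deformation $\mathcal X$ over $k[[t]]$ such that $\mathcal J$ contains a power of $t$.

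In this case $\mathcal J$ is an ideal of definition. Smoothings are preserved by finite base change and by extension of $k$.

Let $\mathbb T^i_Y$, $\mathbb T^i_X$ and $\mathbb T^i_{\mathcal X}$ denote the groups $\operatorname{Ext}^i(\mathbb L,\mathcal O)$, where $\mathbb L$ is the cotangent complex over $k$, $k$ and $k[[t]]$ respectively. Let $\mathcal T^i$ denote the corresponding sheaves.

We use the deformation theory of sheaves of algebras [Il, Chapter III]. The cotangent complex of a completion has no Ext into coherent modules over that completion. Hence the $\mathcal T^i$ are coherent and are computed from local equations in the usual way. For $i>0$ they are killed by a power of $\mathcal J$. It follows that $\mathbb T^2_{\mathcal X}$ has finite length when $\mathcal X$ is a smoothing.

There is an exact sequence
$$\mathbb T^1_{\mathcal X}\xrightarrow{t}\mathbb T^1_{\mathcal X}\to\mathbb T^1_X\to\mathbb T^2_{\mathcal X}\xrightarrow{t}\mathbb T^2_{\mathcal X}.$$
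Let $\Lambda\subseteq \mathbb T^1_X$ be the image of $\mathbb T^1_{\mathcal X}$, and set
$$\varrho=\dim\mathbb T^1_X/\Lambda=\dim\mathbb T^2_{\mathcal X}/t\,\mathbb T^2_{\mathcal X}.\tag{1.1}$$
The number $\varrho$ is finite, although $\mathbb T^1_X$ may be infinite dimensional.

### 1.2. Resolutions and vanishing theorems

Fix a smoothing $\mathcal X$. By Temkin's embedded resolution for quasi-excellent formal schemes [Tem], there is a sequence of blowups of open ideals $\pi\colon\widehat{\mathcal X}\to\mathcal X$ such that:

- $\widehat{\mathcal X}$ is regular;
- $\operatorname{div}(t)$ has simple normal crossings support $\widehat X+V$, where $\widehat X$ is the strict transform of $X$ and $V=\sum V_i=\pi^{-1}(\Sigma)$.

We call $\pi$ a *good resolution*. It can be chosen to make any finite set of open ideals invertible. The $V_i$ are smooth projective varieties. There is an effective divisor $H$ with support $V$ such that $-H$ is $\pi$-ample.

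Open ideals on $X$ are ideals on $Y$. Hence $\widehat X$ is the completion of a log resolution $\pi\colon\widehat Y\to Y$, with exceptional divisor $E=V\cap\widehat X$. We use the same letter for a divisor supported on $V$ and for its restriction to $\widehat Y$.

Let $\Omega^p$ be the sheaf of $p$-forms on $\widehat{\mathcal X}$ relative to $k[[t]]$, with logarithmic poles along $\widehat X+V$. Let $\Theta$ be the dual of $\Omega^1$. Define a divisor $P$ supported on $V$ by $\Omega^n(-V)\otimes A=\mathcal O(P)$.

Let $Z\ge0$ be a divisor supported on $V$ such that $-Z$ is $\pi$-nef. Put $Z^+=\max(Z,V)$ and
$$\mathcal F_Z=\Omega^{n-1}(-Z^+)\otimes A=\Theta(P+V-Z^+),\qquad \mathcal F^0_Z=\Omega^{n-1}_{\widehat Y}(\log E)(-Z^+)\otimes A .$$
These two sheaves have the same restriction to $\widehat X$. We omit the subscript when $Z=0$.

We will use the following form of Akizuki–Nakano vanishing.

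**Theorem 1.2** ([AMPW, §2.1]). *Let $W$ be smooth and projective. Let $M$ be an ample $\mathbb Q$-divisor whose fractional part has simple normal crossings support $D$. Then*
$$H^q(W;\Omega^p_W(\log D)(\lfloor M\rfloor))=0\quad\text{for }p+q>\dim W.$$
*Dually, $H^q(W;\Omega^p_W(\log D)(-\lceil M\rceil))=0$ for $p+q<\dim W$. The first statement also holds for higher direct images when $M$ is relatively ample.*

**Lemma 1.3.**

1. *$R^q\pi_*\mathcal F^0_Z=0$ for $q\ge2$. If $A-Z$ is nef on $\widehat Y$, then $H^q(\widehat Y;\mathcal F_Z^0)=0$ for $q\ge2$. The sheaf $R^1\pi_*\mathcal F^0$ has finite support.*
2. *$R^q\pi_*\mathcal O(P+V-Z^+)=0$ for $q\ge1$. Moreover, $P\ge0$ and $R\pi_*\mathcal O(P)=\mathcal O_{\mathcal X}$.*
3. *Let $L$ be a line bundle on $\mathcal X$ such that $A+L$ is ample on $\Sigma$ and $A+L-Z$ is nef on $V$. If $H^2(\widehat X;\mathcal F^0_Z\otimes L)=0$, then $H^2(\widehat{\mathcal X};\mathcal F_Z(-\widehat X)\otimes L)=0$.*

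*Proof.* Put $B=(1-\epsilon)Z+\epsilon'H$, where $0<\epsilon'\ll\epsilon\ll1$. Then $-B$ is $\pi$-ample, $\lceil B\rceil=Z^+$, and no coefficient of $B$ is an integer.

The first two statements of (1) follow from Theorem 1.2 applied to $A-B$. For the third, $R\pi_*\Omega^{n-1}_{\widehat Y}(\log E)(-E)$ is the Du Bois complex $\underline\Omega_Y^{n-1}$. This is a sheaf at quotient singularities [DB, §5], and $Y$ has quotient singularities outside a finite set.

For (2) and (3), consider
$$\mathcal G_s=\Omega^p\otimes A\otimes L\,(-\lceil B+s\operatorname{div}(t)\rceil),\qquad 0\le s\le1,$$
with $L$ trivial in case (2). Then $\mathcal G_s=\mathcal G_0(-\widehat X)$ for small $s>0$, and $\mathcal G_1=t\mathcal G_0$. After perturbing $B$, each jump in $(0,1)$ involves a single $V_i$. The quotient at that jump is
$$\Omega^p_{V_i}(\log D_i)(\lfloor M_i\rfloor),\qquad M_i=(A+L-B-s\operatorname{div}(t))|_{V_i},$$
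where $D_i$ is cut out by the other components of $\widehat X+V$. The divisor $M_i$ is $\pi$-ample, and it is ample in case (3).

Take $p=n$. The relative form of Theorem 1.2, applied on the $V_i$ and on $\widehat Y$, shows that $t$ acts surjectively on $R^q\pi_*\mathcal G_0$ for $q\ge1$. These sheaves are killed by a power of $t$, so they vanish. The filtration then gives $R^1\pi_*\mathcal G_0(-\widehat X)=0$.

For $Z=0$, it follows that $\pi_*\mathcal O(P)$ surjects onto $\pi_*\mathcal O_{\widehat X}(P)$. The latter is $\mathcal O_X$ because $Y$ is canonical. Thus $P\ge0$, and (2) follows.

Now take $p=n-1$. In the same way, $t$ acts surjectively on $H^2(\mathcal G_0)$. By the Leray spectral sequence this group is killed by a power of $t$, so it is zero. The filtration gives (3). ∎

### 1.3. Valuations and arcs

A *divisorial valuation* is a positive rational multiple of the order of vanishing along a divisor on a resolution. Log discrepancies are scaled by the same factor.

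**Lemma 1.4.** *Let $q\in\Sigma$ be a point, not necessarily closed, and write*
$$\widehat{\mathcal O}_{\mathcal X,q}=K[[t,x_1,\dots,x_m]]/(F_1,\dots,F_r).$$
*Give the $x_i$ positive rational weights, and let $d_l$ be the weighted order of $f_l=F_l|_{t=0}$. Suppose that the weights induce a divisorial valuation $v$ on $X$ of log discrepancy $1$, with graded ring $K[x]/(\operatorname{in}f_1,\dots,\operatorname{in}f_r)$.*

*Give $t$ a positive rational weight such that each $F_l$ has order $d_l$. Then the weights induce a divisorial valuation $\nu$ on $\mathcal X$, of log discrepancy $1$ for the pair $(\mathcal X,X)$.*

*Proof.* Choose monomials $\mu$ forming a basis of $\operatorname{gr}_v$. By flatness over $K[[t]]$, every element of $\widehat{\mathcal O}_{\mathcal X,q}$ has a unique expansion in the $t^i\mu$.

These elements span $K[t,x]/(\operatorname{in}F_l)$. Successive division therefore shows that an element of order $\ge c$ involves only those $t^i\mu$ of weight $\ge c$. So the associated graded ring is free over $K[t]$, with special fiber $\operatorname{gr}_v$. It is thus a domain, and the filtration is that of a divisorial valuation.

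Multiply the weights by an integer $N$ to make them integral. Form the extended Rees algebra, with parameter $s$, and let $\bar t$ be the homogeneous element defined by $t$. The ideal $(s,\bar t)$ is prime of height two. At its generic point the algebra is therefore regular, and $s\bar t=0$ has normal crossings.

Let $\omega$ generate $\omega_{\mathcal X}(X)$. At that point, $\omega\wedge ds/s$ is $s^a$ times a generator of the log canonical sheaf, where $a$ is the log discrepancy of $N\nu$. Taking the residue along $\bar t=0$ shows that $a$ is also the log discrepancy of $Nv$. ∎

The next lemma is in the spirit of Teissier's idealistic Bertini theorem. An *arc* is a local $k$-algebra homomorphism to $k[[\tau]]$.

**Lemma 1.5.** *Let $R=k[[t,z_1,\dots,z_m]]$, and let $J=(g_1,\dots,g_r)$ be a proper ideal containing a power of $t$. Let $M\subseteq R^r$ be the submodule generated by $JR^r$ and the vectors $\partial g/\partial z_l$. Then there is an arc $\gamma$ with $\gamma(t)\ne0$ such that $\gamma(\partial g/\partial t)$ is not in the $k[[\tau]]$-span of $\gamma(M)$.*

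*Proof.* Choose a regular modification $W\to\operatorname{Spec}R$ on which $J$ is invertible and $M$ generates a locally free subsheaf $M_W\subseteq\mathcal O_W^r$. Then $\partial g/\partial t$ is a rational section of $M_W$.

If this section has a pole, the polar divisor meets the closed fiber. An arc through a closed point of the intersection, with sufficiently high contact with the polar divisor and otherwise general, has the required property.

Suppose there is no pole. Let $\mathcal O$ be the local ring of a component of the exceptional divisor of the normalized blowup of $J$, and say $J\mathcal O=g_1\mathcal O$. There is then a derivation
$$\xi=\partial_t+\sum b_l\partial_{z_l},\qquad b_l\in\mathcal O,$$
with $\xi(g_i)\in g_1\mathcal O$ for all $i$. So $\xi$ maps $R[J/g_1]$ into $\mathcal O$, and $\xi(g_1)/g_1\in\mathcal O$.

The residue field of $\mathcal O$ is algebraic over the image of $R[J/g_1]$, and $g_1$ has positive order. Hence $dg_1/g_1$ and the differentials of elements of $R[J/g_1]$ generate the logarithmic differentials of $\mathcal O$. Thus $\xi$ is logarithmic, and $1=\xi(t)\in t\mathcal O$. This is absurd, since $t\in\sqrt J$. ∎

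## 2. Global deformation theory

### 2.1. Comparison of tangent spaces

The morphism $L\pi^*\mathbb L\to\Omega^1$ and Lemma 1.3(2) give a morphism
$$R\pi_*\mathcal F=R\pi_*\Theta(P)\longrightarrow R\mathcal Hom(\mathbb L,R\pi_*\mathcal O(P))=R\mathcal Hom(\mathbb L,\mathcal O_{\mathcal X}).\tag{2.1}$$
There are compatible morphisms for $\mathcal F^0$ on $X$ and on $Y$. Define
$$D_Y=\operatorname{Im}\big(H^1(\widehat Y;\mathcal F^0)\to\mathbb T^1_Y\big),\qquad D_X=\operatorname{Im}\big(H^1(\widehat X;\mathcal F^0)\to\mathbb T^1_X\big).$$

**Lemma 2.1.** *The map $\mathbb T^2_Y\to\mathbb T^2_X$ is injective. Moreover, $\varrho\le\dim\mathbb T^1_Y/D_Y$, with equality if and only if $\Lambda=D_X$.*

*Proof.* Let $\mathcal K$ be the cone of the morphism (2.1) on $Y$. Its cohomology sheaves are coherent and supported on $\Sigma$, so it has the same hypercohomology on $Y$ and on $X$.

Since $H^2(\widehat Y;\mathcal F^0)=0$, the map $\mathbb T^2_Y\to\mathbb H^2(\mathcal K)$ is injective. It factors through $\mathbb T^2_X$, which proves the first claim.

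For the same reason, the composition
$$\mathbb T^1_Y/D_Y\to\mathbb T^1_X/D_X\hookrightarrow\mathbb H^1(\mathcal K)$$
is an isomorphism. So $\mathbb T^1_Y/D_Y\cong\mathbb T^1_X/D_X$.

Finally, $H^2(\widehat X;\mathcal F^0)=0$ by Lemma 1.3(1). By Lemma 1.3(3), the map $H^1(\widehat{\mathcal X};\mathcal F)\to H^1(\widehat X;\mathcal F^0)$ is surjective. Thus $D_X\subseteq\Lambda$, and the lemma follows from (1.1). ∎

### 2.2. The dimension estimate

Let $R_Y=k[[y_1,\dots,y_e]]/I_Y$ be the base of the semiuniversal deformation of $Y$, where $e=\dim\mathbb T^1_Y$. Since $A$ is ample, this deformation is a projective family over $\operatorname{Spec}R_Y$.

Call a Fano variety over a field *good* if, over some algebraically closed extension, its completion along the singular locus is smoothable. Smooth varieties are good.

**Proposition 2.2.** *Given a smoothing $\mathcal X$ of $X$, there is an integral closed subscheme $T\subseteq\operatorname{Spec}R_Y$ with $\dim T\ge e-\varrho$ whose generic fiber is good.*

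*Proof.* **Step I: a base containing both families.** Let $S=k[[y,t]]$, with maximal ideal $\mathfrak m$. The completed semiuniversal family and $\mathcal X$ glue to a deformation of $X$ over
$$S/I_0=R_Y\times_k k[[t]].$$
Given a deformation over $S/I_j$, there is an obstruction map $\operatorname{Hom}_S(I_j,k)\to\mathbb T^2_X$. Let $I_{j+1}\subseteq I_j$ be the common kernel of the unobstructed homomorphisms, and choose a lift to $S/I_{j+1}$.

Put $I=\bigcap I_j$. By Chevalley's lemma, for each $N$ we have $I_j\subseteq I+\mathfrak m^N$ when $j\gg0$. So we obtain a deformation over $R=S/I$.

We claim that the obstruction map $\operatorname{Hom}_S(I,k)\to\mathbb T^2_X$ is injective. Let $\lambda$ be in its kernel. By Artin–Rees, $\lambda$ extends by zero to $I+\mathfrak m^N$ for large $N$. For $j\gg0$, the restriction of this extension to $I_j$ is again unobstructed. It therefore vanishes on $I_{j+1}\supseteq I$, and $\lambda=0$.

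Next, the surjection $R/tR\to R_Y$ is an isomorphism. Otherwise the completed family would lift to a nontrivial small extension of $R_Y$ which is a quotient of $k[[y]]$. By Lemma 2.1 the global family would lift as well, contradicting semiuniversality.

**Step II: the number of equations.** Let $\mathfrak p=(y)\subset S$, so that $S/\mathfrak p=k[[t]]$. The $k[[t]]$-module $N=\operatorname{Hom}_S(I,k[[t]])$ is free. Its rank is the minimal number of generators of $I_{\mathfrak p}$.

There is an obstruction map $N\to\mathbb T^2_{\mathcal X}$, compatible with reduction modulo $t$. Hence the injection
$$N/tN\hookrightarrow\operatorname{Hom}_S(I,k)\hookrightarrow\mathbb T^2_X$$
factors through $\mathbb T^2_{\mathcal X}/t\,\mathbb T^2_{\mathcal X}$. By (1.1), $I_{\mathfrak p}$ is generated by at most $\varrho$ elements.

By Krull's theorem, there is an irreducible component $\operatorname{Spec}R'$ of $\operatorname{Spec}R$, containing $\mathfrak p$, of dimension at least $e+1-\varrho$. We give it the reduced structure, and note that $t\neq0$ in $R'$. Let $\mathfrak q$ be a minimal prime of $tR'$. Then $T=\operatorname{Spec}R'/\mathfrak q$ lies in $\operatorname{Spec}R_Y$ and has dimension at least $e-\varrho$.

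**Step III: the generic fiber.** Let $\mathcal J$ be the Jacobian ideal of the deformation over $R'$. The formal subschemes defined by the powers $\mathcal J^m$ are proper over $\operatorname{Spf}R'$, and $A$ is ample on their closed fibers. By Grothendieck's existence theorem, they come from projective $R'$-schemes $\Sigma_m$.

The union of the $\Sigma_m$ is a noetherian formal scheme $\mathcal Z$ over $\operatorname{Spec}R'$. It is flat, because its completed local rings at closed points are those of the given deformation. Over $T$, it is the completion of the projective family along its non-smooth locus.

The image of $\Sigma_1$ in $\operatorname{Spec}R'$ is closed. It misses $\mathfrak p$, since $\mathcal X$ is a smoothing. Hence $\mathcal J$ contains a nonzero element of $R'$.

Normalize the one-dimensional ring $R'_{\mathfrak q}$, complete, and close the residue field algebraically. This gives an injection $R'\to k'[[t']]$ centered at $\mathfrak q$. The base change of $\mathcal Z$ along it is the required smoothing. ∎

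### 2.3. Passage to a generic member

A derivation $\delta\in\operatorname{Der}_{\mathbb C}(k)$ has a Kodaira–Spencer class $\kappa(\delta)\in\mathbb T^1_Y$. It is the obstruction to extending $\delta$ to $\mathcal O_Y$.

Locally, $\delta$ extends to $\widehat Y$ preserving $E$. So $\kappa(\delta)$ comes from $H^1(T_{\widehat Y}(-\log E))$, and therefore lies in $D_Y$. If $\delta$ acts on $k[[t]]$ through the coefficients, we also get a class $\kappa(\delta)\in\mathbb T^1_{\mathcal X}$, with the same restriction to $X$.

**Definition 2.3.** A singular Fano variety $Y$ is *stationary* if $X$ is smoothable and, for every smoothing and every good resolution,
$$\Lambda=D_X\qquad\text{and}\qquad D_Y=\kappa(\operatorname{Der}_{\mathbb C}k).$$

**Proposition 2.4.** *A good complex Fano variety is a specialization of a Fano variety, defined over some $k$, which is smooth or stationary.*

*Proof.* Embed the variety by a complete system $|mA|$. Let $\mathcal H$ be the locus of such Fano varieties in the Hilbert scheme. It is smooth over the deformation functor of each member.

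Among the good generizations of the given point, choose a point $h$ whose closure $W$ has maximal dimension. Let $Y$ be the fiber over $h$, taken over a field $k$ for which $X$ is smoothable. Suppose that $Y$ is singular, and choose any smoothing and any good resolution.

The completed local ring of $\mathcal H_k$ at $[Y]$ is a power series ring over $R_Y$. Let $T'$ be the preimage of the subscheme $T$ of Proposition 2.2. The generic point of $T'$ maps to a good generization of $h$, hence to $h$. So $T'$ maps into $W_k$.

The tangent space of $W_k$ at $[Y]$ is $\operatorname{Der}_{\mathbb C}(\mathbb C(W),k)$, and these derivations extend to $k$. Together with Lemma 2.1, this gives
$$e-\varrho\le\dim T\le\dim\kappa(\operatorname{Der}_{\mathbb C}k)\le\dim D_Y\le e-\varrho .$$
Equality holds throughout, so $Y$ is stationary. ∎

## 3. The singularities of a stationary variety

In this section $Y$ is stationary and $\mathcal X$ is a smoothing of $X$.

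### 3.1. First order deformations and valuations

**Definition 3.1.** An open ideal $\mathfrak a\subset\mathcal O_{\mathcal X}$ is *admissible* if the following hold on every good resolution with $\mathfrak a\mathcal O_{\widehat{\mathcal X}}=\mathcal O(-Z)$:

- $A-Z$ is nef on $V$;
- $H^2(\widehat Y;\mathcal F^0_Z)=0$.

**Lemma 3.2.** *Let $\nu$ be a divisorial valuation centered in $\Sigma$, of log discrepancy $1$ for $(\mathcal X,X)$. Suppose that $\nu(\mathfrak a)\ge1$ for some admissible ideal $\mathfrak a$.*

*Let $\varphi\in\mathbb T^1_{\mathcal X}$. Let $\operatorname{Spf}C\subseteq\mathcal X$ be a connected affine open set meeting the center of $\nu$, and let*
$$0\to\varepsilon C\to\widetilde C\to C\to0$$
*be the square-zero extension of $k[[t]]$-algebras given by $\varphi$. Fix finitely many rational numbers $w\ge0$. Then there is a derivation $\nabla\colon\widetilde C\to\operatorname{Frac}C$ such that:*

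1. *$\nabla(\varepsilon g)=g$ for $g\in C$, and $\nabla t=0$;*
2. *all values of $\nabla$ have $\nu\ge0$;*
3. *for each of the chosen $w$, every $g\in C$ with $\nu(g)\ge w$ has a lift $\tilde g$ with $\nu(\nabla\tilde g)\ge w$.*

*Proof.* Include $0$ among the $w$. Choose a good resolution on which $\nu$ is given by a component of $V$. We also require $\mathfrak a$ and the ideals $\{\nu\ge w\}$ to become invertible, equal to $\mathcal O(-Z)$ and $\mathcal O(-G_w)$ respectively.

We first check that $H^2(\widehat X;\mathcal F^0_Z)=0$. By Lemma 1.3(1), this group is $H^1(R^1\pi_*\mathcal F^0_Z)$. Since $H^2(\widehat Y;\mathcal F^0_Z)=0$, the Leray spectral sequence embeds it in
$$H^3(Y;\pi_*\mathcal F_Z^0)=H^3(Y;\pi_*\mathcal F^0).$$
By Lemma 1.3(1), the last group embeds in $H^3(\widehat Y;\mathcal F^0)=0$.

Lemma 1.3(3) now shows that $H^1(\widehat{\mathcal X};\mathcal F_Z)\to H^1(\widehat X;\mathcal F_Z^0)$ is surjective.

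The sheaf $\mathcal F^0/\mathcal F^0_Z$ is supported on $E$, and $H^1(\widehat Y;\mathcal F^0)$ surjects onto its $H^1$. Hence $D_X$ is spanned by the images of $D_Y$ and of $H^1(\widehat X;\mathcal F^0_Z)$.

Because $Y$ is stationary, $\mathbb T^1_{\mathcal X}$ is therefore generated modulo $t$ by the image of $H^1(\mathcal F_Z)$ and the classes $\kappa(\delta)$. The cokernel of $H^1(\mathcal F_Z)\to\mathbb T^1_{\mathcal X}$ is killed by a power of $t$, so these elements generate $\mathbb T^1_{\mathcal X}$. Thus
$$\varphi=\theta+\kappa(\delta),$$
where $\theta\in H^1(\mathcal F_Z)$ and $\delta$ is a continuous derivation of $k[[t]]$ with $\delta t=0$.

Over $\operatorname{Spf}C$, the resolution is the completion of a projective birational $C$-scheme. Represent $\theta$ by a cocycle $\theta_{\alpha\beta}$ on an affine cover $\{U_\alpha\}$ of that scheme. With a suitable sign convention, (2.1) identifies $\widetilde C$ with
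$$\big\{(g,(b_\alpha)):\ g\in C,\ b_\alpha\in\Gamma(U_\alpha;\mathcal O(P)),\ b_\beta-b_\alpha=\theta_{\alpha\beta}(g)\big\}.$$
Here $c\in k[[t]]$ maps to $(c,(\delta c))$. Fix $\alpha$ such that $U_\alpha$ meets the divisor of $\nu$, and set $\nabla(g,(b_\beta))=b_\alpha$. Then (1) holds.

Suppose that $\nu(g)\ge w$. Logarithmic vector fields preserve $\mathcal O(-G_w)$. So $\theta_{\alpha\beta}(g)$ is a cocycle with values in
$$\mathcal O\big(P+V-(Z+G_w)^+\big).$$
By Lemma 1.3(2), we can choose the $b_\beta$ in this sheaf. The $\nu$-value of $P+V$ is the log discrepancy of $\nu$, which is $1$. Hence
$$\nu(b_\alpha)\ge\nu(\mathfrak a)+w-1\ge w.$$
This proves (3). The case $w=0$, together with (1), gives (2). ∎

By (2) and the Leibniz rule, $\nabla$ is continuous. So the lemma remains true for the completed local ring at the center of $\nu$, with $\nabla$ taking values in the $\nu$-adic completion of $\operatorname{Frac}C$.

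### 3.2. Crepant divisors over a point

For $n=3$ we use a theorem of Shin [Sh], also stated in [JR, §3]. It says that if the base locus of $|A|$ has positive dimension, then it is scheme-theoretically a smooth rational curve in the smooth locus of $Y$.

**Lemma 3.3.** *Suppose that $|A|$ is free, or that $n=3$ and the base locus of $|A|$ is a curve. Let $p\in\Sigma$ be a closed point. Then every open ideal $\mathfrak a$ with $\mathfrak a\mathcal O_X=\mathfrak m_p$ is admissible.*

*Proof.* Let $\mathfrak b\subseteq\mathfrak m_p$ be the base ideal of the members of $|A|$ through $p$. Choose $S\in|A|$ with $p\notin S$. Then $V(\mathfrak b)\cap S$ is the base scheme of $|A|$. Since $S$ is ample, $V(\mathfrak b)\cap\Sigma$ is finite.

The divisor $A-Z$ has nonnegative degree on curves contracted by $\pi$. It also has nonnegative degree on curves whose image is not contained in $V(\mathfrak b)$. So it is nef on $V$. If $|A|$ is free, then $V(\mathfrak b)$ is finite, $A-Z$ is nef on $\widehat Y$, and Lemma 1.3(1) finishes the proof.

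In the remaining case, let $G$ be the divisorial part of $V(\mathfrak b)$. Its intersection with $S$ is empty or smooth. So $G$ is reduced and has finitely many singular points.

By Serre duality, we must show that every class $\eta\in H^1(\widehat Y;\mathcal E)$ vanishes, where
$$\mathcal E=\Omega^1_{\widehat Y}(\log E)(Z-Z_{\rm red})\otimes A^{-1}.$$
Take a log resolution $Y'\to\widehat Y$ with $\mathfrak b\mathcal O_{Y'}=\mathcal O(-Z')$. Let $E'$ be the union of the exceptional divisors over $Y$ and the strict transform of $G$. Since $A-Z'$ is nef, Theorem 1.2 gives, as in Lemma 1.3,
$$H^1\big(Y';\Omega^1_{Y'}(\log E')(Z'-Z'_{\rm red})\otimes A^{-1}\big)=0 .$$
The pullback of $\mathcal E$ maps into this sheaf.

Let $U\subset\widehat Y$ be the preimage of the complement of the finite set $(V(\mathfrak b)\cap\Sigma)\cup G_{\rm sing}$. On $U$, consider the vector bundle $\mathcal E'=\Omega^1_U(\log(E+G))\otimes A^{-1}$. By the vanishing above, the image of $\eta$ in $H^1(U;\mathcal E')$ is zero off a closed set of codimension two. Hence it is zero.

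The quotient $\mathcal E'/\mathcal E$ is $A^{-1}$ restricted to the complement of a finite set in $G$. It has no sections, so $\eta|_U=0$.

Thus $\eta$ comes from cohomology with supports in finitely many fibers of $\pi$. By formal duality, that cohomology is dual to the completed stalks of $R^2\pi_*\mathcal F_Z^0$, which vanish. So $\eta=0$. ∎

**Theorem 3.4.** *Under the hypotheses on $|A|$ in Lemma 3.3, no divisor of discrepancy zero over $Y$ has a point as its center.*

*Proof.* Let $v$ be the valuation of such a divisor, with center $p$. The divisor can be extracted [BCHM, Corollary 1.4.3], so $\operatorname{gr}_v\mathcal O_{Y,p}$ is finitely generated.

Choose $x_i\in\mathfrak m_p$ whose initial forms generate this ring, and set $w_i=v(x_i)\ge1$. Choose equations $f_l$, of weighted orders $d_l$, whose initial forms generate the relations. Then
$$\widehat{\mathcal O}_{\mathcal X,p}=k[[t,x]]/(F),$$
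where $F=(F_l)$ is a column vector of lifts of the $f_l$.

**Step I: a space of presentations.** Let $\mathbf G$ be the unipotent group of operations $F\mapsto M\cdot(F\circ\sigma)$, where:

- $\sigma(x_i)-x_i$ is a polynomial in $x$ of weighted degree $<w_i$;
- the $(l,l')$ entry of $M-1$ is a polynomial in $x$ of weighted degree $<d_l-d_{l'}$.

Let $z$ be formal coordinates on $\mathbf G$ at the identity, and let $F^z$ be the universal transform of $F$.

Consider the coefficients $c\in k[[t,z]]$ of those monomials in $F_l^z$ whose weight is $d_l-e_c$ with $e_c\ge1$. There are finitely many of them, and they vanish at the origin. Let $e_0$ be a common multiple of the $e_c$. Let $J$ be the ideal generated by the elements $g_c=c^{e_0/e_c}$.

An arc $\gamma$ with $\gamma(t)\neq0$ gives a base change $\mathcal X'$ of $\mathcal X$ over $k[[\tau]]$, with local equations $F'=\gamma(F^z)$. Suppose that $\gamma(J)\subseteq(\tau^{je_0})$, and give $\tau$ the weight $1/j$. Then $F'_l$ has order $d_l$. By Lemma 1.4, we obtain a valuation $\nu$ on $\mathcal X'$ of log discrepancy $1$.

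**Step II: $J$ contains a power of $t$.** Let $\omega$ generate the relative dualizing sheaf of $\mathcal X$ at $p$. Since $\mathcal X$ is a smoothing, $t^N\omega$ is a Kähler $n$-form for some fixed $N$. Each $dx_i$ has logarithmic order at least $w_i\ge1$ along $\nu$. Hence
$$1+N\nu(t)\ge n .$$
If $J$ contained no power of $t$, there would be an arc with $\gamma(t)\ne0$ and $\gamma(J)=0$. We could then let $j\to\infty$, so that $\nu(t)\to0$. This contradicts the inequality.

**Step III: the contradiction.** Let $\gamma$ be the arc given by Lemma 1.5 for the generators $g_c$. After ramifying, $\gamma(J)$ generates $(\tau^{je_0})$ for an integer $j\ge1$. The ideal $\mathfrak a=(x,\tau^j)$ on $\mathcal X'$ is admissible by Lemma 3.3, and $\nu(\mathfrak a)\ge1$.

Apply Lemma 3.2 on $\mathcal X'$ to the pullback $\varphi$ of the Kodaira–Spencer class of $\partial/\partial t$. Choose lifts $\tilde x_i$ with $\nu(\nabla\tilde x_i)\ge w_i$, and write $F'_l(\tilde x)=\varepsilon\varphi_l$. Applying $\nabla$ term by term gives $\nu(\varphi_l)\ge d_l$.

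Both $(\varphi_l)$ and $\gamma(\partial_tF^z)$ represent $\varphi$ at $p$, up to sign. So there are $b_i\in k[[\tau,x]]$ and a matrix $m$ over this ring such that the $l$-th entry of
$$\gamma(\partial_tF^z)+\sum b_i\,\partial_{x_i}F'+mF'\tag{3.1}$$
has order $\ge d_l$.

Discard from $b_i$ the monomials in $x$ of weight $\ge w_i$, and from $m_{ll'}$ those of weight $\ge d_l-d_{l'}$. This preserves the estimate. What remains of $(b,m)$ is a $k[[\tau]]$-point of the Lie algebra of $\mathbf G$.

Hence (3.1) equals $\xi(F^z)$ for a vector field
$$\xi=\partial_t+\sum u_l(\tau)\,\partial_{z_l}$$
along $\gamma$. The estimate says that $\xi(c)\in(\tau^{je_c})$ for each $c$. Therefore $\xi(g_c)\in(\tau^{je_0})$, which is the ideal generated by $\gamma(J)$. This contradicts the choice of $\gamma$. ∎

### 3.3. Curves of singularities

Now let $n=3$. Let $\Gamma\subseteq\Sigma$ be an irreducible curve, with generic point $\eta$ and function field $K$.

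At $\eta$, the variety $Y$ has a rational double point. The usual reduction to normal form works over $K$, with coefficients in $K$. It gives a weighted homogeneous equation $f(x_1,x_2,x_3)$ of degree $h$, the Coxeter number. The weights satisfy
$$w_l\ge1,\qquad w_1+w_2+w_3=h+1 .$$
The corresponding valuation has log discrepancy $1$. By versality,
$$\widehat{\mathcal O}_{\mathcal X,\eta}=K[[t,x]]/(F),\qquad F=f+\sum c_i(t)\mu_i .$$
Here the $\mu_i$ form a monomial basis of the Jacobian algebra of $f$, of weights $h-d_i$ with $d_i\ge2$.

Not all $c_i$ vanish, because $\mathcal X$ is a smoothing. After a base change, we may assume that
$$a=\min_i\ (\operatorname{ord}_tc_i)/d_i$$
is a positive integer. For $1\le j\le a$, give $t$ the weight $1/j$, and let $\nu_j$ be the valuation given by Lemma 1.4.

The initial forms of the partial derivatives $F_{x_l}$ reduce modulo $t$ to those of $f$. So they form a regular sequence, and the quotient by them is free over $K[t]$ with basis $\mu_i$. This has two consequences.

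**(a)** If $\sum b_lF_{x_l}$ has order $\ge h$, then each $b_l$ has order $\ge w_l$. Indeed, the syzygies of the initial forms are generated by the Koszul syzygies, and $h-w_{l'}\ge w_l$ for $l\ne l'$.

**(b)** For $j=a$, no series $F_t+\sum b_lF_{x_l}$ has order $\ge h$. Indeed, the initial form of $F_t$ is a nonzero $K[t]$-combination of the $\mu_i$, of weight $h-1/a$.

Derivations of $K/k$ take $F$ to series of order $\ge h$. So (b) also shows that the Kodaira–Spencer class of $\partial/\partial t$ is nonzero in $\mathcal T^1_{\mathcal X,\eta}$.

**Proposition 3.5.** *We have $A\cdot\Gamma=1$.*

*Proof.* Suppose that $A\cdot\Gamma\ge2$. Let $L\subset\mathcal O_{\mathcal X}$ be the ideal of a formal Cartier divisor which meets $\Sigma$ only at one general point of $\Gamma$, and does so transversally. Then $A+L$ is ample on $\Sigma$.

Put $\mathcal V=R^1\pi_*\mathcal F(-\widehat X)$. By Lemma 1.3(1) and (3), $H^1(\mathcal V\otimes L)=0$. So $\mathcal V_\eta$ is generated by global sections. These sections come from $H^1(\widehat{\mathcal X};\mathcal F(-\widehat X))$.

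Let $N\subseteq\mathcal T^1_{\mathcal X,\eta}$ be the image of $(R^1\pi_*\mathcal F)_\eta$. Since $\Lambda=D_X$, the map $H^1(\mathcal F)\to\mathbb T^1_{\mathcal X}$ is surjective, as in the proof of Lemma 3.2. So $\mathbb T^1_{\mathcal X}$ maps into $N$.

Since $R^1\pi_*\mathcal F^0$ has finite support, $N$ is also the image of $\mathcal V_\eta$. Classes from $H^1(\mathcal F(-\widehat X))$ restrict to zero on $X$, so they lie in $t\,\mathbb T^1_{\mathcal X}$. Hence $N=tN$, and so $N=0$. This contradicts the nonvanishing of the Kodaira–Spencer class at $\eta$. ∎

**Theorem 3.6.** *The following two conditions cannot both hold.*

1. *$\Gamma$ is the only curve in the base locus of the sections of $A$ vanishing on $\Gamma$.*
2. *The differentials of these sections have no common zero on the projectivized tangent cone of $f=0$.*

*Proof.* Assume both conditions. For $0\le j\le a$, let $\mathfrak a_j\subseteq\mathcal O_{\mathcal X}$ be the ideal of functions which lie in $(x_1,x_2,x_3,t^j)$ at $\eta$. For $j\ge1$ this is the ideal $\{\nu_j\ge1\}$.

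We prove by induction on $j$ that
$$\mathfrak a_i=\mathfrak a_j+(t^i)\qquad\text{for }0\le i\le j. \tag{$C_j$}$$
In other words, $\mathfrak a_j$ defines a flat deformation of the whole curve $\Gamma$ modulo $t^j$. The statement $(C_1)$ is clear. We shall show that $(C_j)$ implies $(C_{j+1})$ for $j<a$, and that $(C_a)$ is contradictory.

**Step I: $(C_j)$ implies that $\mathfrak a_j$ is admissible.** We have $\mathfrak a_j\mathcal O_X=I_\Gamma$. The kernel of $\mathfrak a_j\to I_\Gamma$ is
$$t\mathfrak a_{j-1}=t\mathfrak a_j+(t^j).$$
Let $\ell$ be an irreducible curve in $V$ or in $\widehat Y$. If $\pi(\ell)\neq\Gamma$, then $(A-Z)\cdot\ell\ge0$, by condition (1) or because $-Z$ is $\pi$-nef.

Suppose that $\pi(\ell)=\Gamma$, and consider the surjection $\pi^*\mathfrak a_j\to\mathcal O_\ell(-Z)$. If $t^j$ has nonzero image, then $-Z\cdot\ell\ge0$. Otherwise the surjection factors through $I_\Gamma$. Since $F\in(x,t^j)^2$, at the generic point of $\ell$ it defines a point of the projectivized tangent cone of $f=0$. By condition (2), some section of $I_\Gamma\otimes A$ gives a nonzero section of $\mathcal O_\ell(A-Z)$.

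So $A-Z$ is nef on $V$ and on $\widehat Y$. By Lemma 1.3(1), $\mathfrak a_j$ is admissible.

**Step II: differentiating the equation.** Apply Lemma 3.2 to $\nu=\nu_j$ and the Kodaira–Spencer class, with the numbers $1,w_1,w_2,w_3$. Here $\widetilde C=C[\varepsilon]$, with structure map $t\mapsto t-\varepsilon$.

Restricting $\nabla$ to $C$ gives a derivation $\partial$ with $\partial t=1$, all of whose values have $\nu\ge0$. For each of the chosen $w$, it satisfies
$$\nu(g)\ge w\quad\Longrightarrow\quad\nu(\partial g-g^*)\ge w\ \text{ for some }g^*\in C.\tag{3.2}$$
The same holds in $\widehat{\mathcal O}_{\mathcal X,\eta}$. So there are $b_l$ in that ring with $\nu(\partial x_l-b_l)\ge w_l$.

Differentiating $F=0$ shows that $F_t+\sum b_lF_{x_l}$ has order $\ge h$. For $j=a$, this contradicts (b).

For $j<a$, the series $F_t$ itself has order $\ge h$, because $ad_i-1\ge jd_i$. By (a), $\nu(b_l)\ge w_l$. Hence
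$$\nu(\partial x_l)\ge1\qquad(l=1,2,3).\tag{3.3}$$

**Step III: lifting to the next order.** Let $j<a$, and let $g\in C$ be a section of $\mathfrak a_j$. At $\eta$, write $g=t^jg_0+\sum x_lg_l$. By (3.3), $\partial g\equiv jt^{j-1}g_0$ modulo elements with $\nu\ge1$.

Take $g^*\in C$ as in (3.2) with $w=1$. Then $g^*\equiv jt^{j-1}g_0$ modulo $\mathfrak a_j$ at $\eta$. In particular, $g^*\in\mathfrak a_{j-1}$.

By $(C_j)$, there is $u\in C$ with $g^*\equiv jt^{j-1}u$ modulo $\mathfrak a_j$. So $u$ and $g_0$ have the same image in $K$, and therefore $g-t^ju\in\mathfrak a_{j+1}$.

This holds on every connected affine open set meeting $\Gamma$. Thus $\mathfrak a_j=\mathfrak a_{j+1}+(t^j)$, which gives $(C_{j+1})$. ∎

## 4. Smoothing Fano varieties

*Proof of Theorem 0.5.* Having isolated singularities and having free $|A|$ are both preserved by generization. By Proposition 2.4, we may assume that $Y$ is smooth or stationary. Over a non-terminal isolated canonical singularity there is a divisor of discrepancy zero. By Theorem 3.4, $Y$ is terminal. ∎

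*Proof of Theorem 0.3.* A smoothing of $Y$ induces one of $X$ by completion.

Conversely, suppose that $X$ is smoothable and $Y$ is not. By Proposition 2.4, we may replace $Y$ by a stationary Fano threefold over $k$ which is not smoothable. We derive a contradiction.

**Step I: $|A|$ is free and $Y$ has only cDV singularities.** Suppose that $|A|$ has base points. By Jahnke–Radloff [JR, Theorem 1.1], $Y$ is one of the following:

- a complete intersection of degree $(2,6)$ in $\mathbb P(1^4,2,3)$;
- the blowup of a sextic in $\mathbb P(1^3,2,3)$ along the intersection of two divisors of degree one;
- the product of $\mathbb P^1$ and a sextic in $\mathbb P(1,1,2,3)$;
- a threefold whose base locus is a curve and whose anticanonical image is a cone.

The first three are smoothed by varying their equations.

In the fourth case, a terminal modification of $Y$ contains a nonzero crepant exceptional divisor which lies over the vertex and is disjoint from the base curve. This is the divisor $B$ of [JR, §§6–7]. The bundle $A$ has a nowhere vanishing section on it, so its image in $Y$ is finite. This contradicts Theorem 3.4.

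So $|A|$ is free. A Gorenstein canonical threefold point which is not cDV is the center of a divisor of discrepancy zero [KM, §5.3]. By Theorem 3.4, $Y$ is cDV.

**Step II: a singular line.** If $\Sigma$ is finite, then $Y$ is terminal and is smoothable by [N]. So $\Sigma$ contains a curve $\Gamma$, and $A\cdot\Gamma=1$ by Proposition 3.5.

The anticanonical morphism $\phi$ is either an embedding or a double cover of a threefold $W$ of minimal degree (see [CPS]). The image $\phi(\Gamma)$ is a line.

If $\phi$ is an embedding, both conditions of Theorem 3.6 hold, a contradiction.

Suppose that $\phi$ is a double cover and that $\phi(\Gamma)\not\subseteq W_{\rm sing}$. At the generic point of $\Gamma$, the equation of $Y$ is $z^2=b$ with $b\in(x,y)^2$, where $x,y$ are linear forms vanishing on $\phi(\Gamma)$. So $\Gamma$ is the only curve over $\phi(\Gamma)$, and $x,y$ have no common zero on the projectivized tangent cone. This again contradicts Theorem 3.6.

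**Step III: the remaining double covers.** By the classification of varieties of minimal degree, we now have $W=\mathbb P(1,1,d,d)$ with $d\ge2$. Moreover,
$$Y=\{z^2=b(x_1,x_2,y_1,y_2)\}\subset\mathbb P(1,1,d,d,d+2),$$
and $\Gamma$ lies over $x_1=x_2=0$. Near $\Gamma$, the threefold $Y$ is the quotient of a hypersurface by $\boldsymbol\mu_d$, acting freely in codimension one. So that hypersurface is canonical.

- If $d\ge5$, then $b\in(x_1,x_2)^4$ and the hypersurface is not canonical.
- If $d=2$, then $Y$ is a complete intersection of degree $(2,4)$ in $\mathbb P(1^5,2)$, which is smoothable.
- If $d=4$, then $b\equiv c(y)$ modulo $(x_1,x_2)^4$, with $c$ a cubic. At a zero of $c$, the five quartic monomials in $x_1,x_2$ are independent in the cotangent space of $Y$. So $Y$ is not cDV.

Hence $d=3$, and $b\equiv x_1c_1(y)+x_2c_2(y)$ modulo $(x_1,x_2)^4$. At a common zero of $c_1$ and $c_2$, the four cubic monomials in $x_1,x_2$ and a coordinate on $\Gamma$ would be independent in the cotangent space. Since $Y$ is cDV, there is no common zero. So $Y$ is étale locally the product of a line and the $A_2$ singularity $uv=w^3$ along all of $\Gamma\cong\mathbb P^1$.

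We finish as in [P]. The coordinate $w$ spans a quotient $\mathcal W$ of the conormal sheaf of $\Gamma$. Adjunction gives $\omega_Y|_\Gamma=\omega_\Gamma\otimes\mathcal W$, so $\deg\mathcal W=1$. Near $\Gamma$, the sheaf $\mathcal T^1_Y$ is an extension of $\mathcal W^{-3}$ by $\mathcal W^{-2}$, and thus has no sections.

By induction on the order, every infinitesimal deformation of $X$ is locally trivial along $\Gamma$. This contradicts the smoothability of $X$. ∎

*Proof of Corollary 0.4.* In case (1), complete the analytic family along $\Sigma$. The infinitesimal neighborhoods of $\Sigma$ are projective, so GAGA gives a deformation of $X$. It is a smoothing by the Nullstellensatz.

In cases (2) and (3), complete the given smoothings and take their disjoint union. In all three cases Theorem 0.3 applies. ∎

## References

[AMPW] D. Arapura, K. Matsuki, D. Patel, J. Włodarczyk, *A Kawamata–Viehweg type formulation of the logarithmic Akizuki–Nakano vanishing theorem*, arXiv:1806.01137.

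[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BW] D. Burns, J. Wahl, *Local contributions to global deformations of surfaces*, Invent. Math. 26 (1974).

[CHP] A. Corti, P. Hacking, A. Petracci, *Smoothing Gorenstein toric Fano 3-folds*, arXiv:2412.06500.

[CPS] I. Cheltsov, V. Przyjalkowski, C. Shramov, *Hyperelliptic and trigonal Fano threefolds*, arXiv:math/0406143.

[DB] P. Du Bois, *Complexe de de Rham filtré d'une variété singulière*, Bull. Soc. Math. France 109 (1981).

[DLT] K. DeVleming, J. Li, S. Torres, *Weighted projective degenerations of $\mathbb P^n$*, arXiv:2606.21660.

[F] R. Friedman, *Simultaneous resolution of threefold double points*, Math. Ann. 274 (1986).

[FL] R. Friedman, R. Laza, *Deformations of singular Fano and Calabi–Yau varieties*, arXiv:2203.04823.

[HP] P. Hacking, Y. Prokhorov, *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010).

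[Il] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239, Springer, 1971.

[Im] Y. Imagi, *Deformations of compact Calabi–Yau and Fano varieties with isolated singularities*, arXiv:2609.00758.

[JR] P. Jahnke, I. Radloff, *Gorenstein Fano threefolds with base points in the anticanonical system*, arXiv:math/0404156.

[KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[N] Y. Namikawa, *Smoothing Fano 3-folds*, J. Algebraic Geom. 6 (1997).

[NS] Y. Namikawa, J. Steenbrink, *Global smoothing of Calabi–Yau threefolds*, Invent. Math. 122 (1995).

[P] A. Petracci, *Some examples of non-smoothable Gorenstein Fano toric threefolds*, arXiv:1804.07960.

[Sh] K.-H. Shin, *3-dimensional Fano varieties with canonical singularities*, Tokyo J. Math. 12 (1989).

[Tem] M. Temkin, *Functorial desingularization over $\mathbf Q$: boundaries and the embedded case*, arXiv:0912.2570.

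[Ten] A. Tenie, *Global smoothing of singular Fano and Calabi–Yau varieties*, arXiv:2602.07615.

[Tz] N. Tziolas, *Smoothings of schemes with non-isolated singularities*, arXiv:0808.0436.
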